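\documentclass[aps,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{A logarithm-free bound on heat transport in steady two-dimensional thermal convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove from the Boussinesq equations, with no closure, that every steady two-dimensional flow between rigid plates obeys $Nu\le C[1+Ra^{1/3}+(Ra/Pr)^{1/2}]$. The bound is uniform in the Prandtl number and in the aspect ratio, and it removes both logarithms from the best published bound at finite Prandtl number. An unsteady two-dimensional flow can exceed it only through the turbulent heat flux inside its boundary layer.
\end{abstract}

\maketitle

\begin{flushleft}
47.55.pb Thermal convection\\
47.10.ad Navier-Stokes equations\\
47.27.te Turbulent convective heat transfer
\end{flushleft}

The heat carried across a fluid layer heated from below is measured by the Nusselt number $Nu$. Most theories express it as a power of the Rayleigh number $Ra$ and of the Prandtl number $Pr$. Two laws recur, the $Ra^{1/3}$ of Malkus \cite{Malk54} and the $Ra^{1/2}$ of Kraichnan \cite{Krai62}. Dimensional reasoning cannot tell whether logarithms multiply these powers. Dubrulle \cite{Dubr01} addressed this question with a solvable two-dimensional model, in which a mean flow is coupled to linear, randomly forced fluctuations. The model has three regimes dominated by the mean flow and three dominated by the fluctuations. Most of them carry logarithms, as in $Ra^{1/3}(\ln Ra)^{-2/3}$ and $Ra^{1/2}(\ln Ra)^{-3/2}$. Later theories of turbulent boundary layers give other powers of the logarithm \cite{GL11,SL24}. All these predictions rest on closure hypotheses.

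Logarithms also appear in the rigorous theory, where they weaken the results. For rigid plates, one has $Nu\le CRa^{1/2}$ at all Prandtl numbers \cite{How63,DC96}. At infinite Prandtl number, the bound $Ra^{1/3}$ was obtained with a factor $(\ln Ra)^{2/3}$ \cite{CD99}, then $(\ln Ra)^{1/3}$ \cite{DOR06}, then $(\ln\ln Ra)^{1/3}$ \cite{OS11}. It is stated with no such factor in \cite{CM25}, which does not treat inertia and which we do not use. At finite Prandtl number, the closest earlier result is that of Choffrut, Nobili and Otto \cite{CNO16},
\begin{equation}
Nu\le C\left[(Ra\ln Ra)^{1/3}+(Ra\ln Ra/Pr)^{1/2}\right]\quad\hbox{at large } Ra .
\label{cno}
\end{equation}
We know of no better published bound for steady flows, although Wen, Goluskin and Doering \cite{WGD22} conjecture from their computations that steady flows obey $Nu\le CRa^{1/3}$. The recent exponent $2/5$ of \cite{DJLW26} concerns stress-free plates only.

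Here we show that every steady two-dimensional solution between rigid plates satisfies
\begin{equation}
Nu\le C\left[1+Ra^{1/3}+(Ra/Pr)^{1/2}\right].
\label{main}
\end{equation}
Throughout, $C$ denotes constants that are independent of $Ra$, of $Pr\in(0,\infty]$, of the aspect ratio and of the solution. Nothing is assumed about the number, size or symmetry of the convection cells. We obtain (\ref{main}) as a special case of a bound valid for all two-dimensional solutions, steady or not:
\begin{equation}
Nu\le C\left[1+Ra^{1/3}+(Ra/Pr)^{1/2}+F\right].
\label{general}
\end{equation}
Here $F$, defined in (\ref{defF}), is the size of the turbulent heat flux in the boundary layer.

The scope of this result should be kept in mind. It does not apply in three dimensions, and it gives nothing new for turbulent flows in which $F$ is comparable to $Nu$. Being an upper bound, it excludes positive powers of $\ln Ra$ but not the negative ones proposed in \cite{Dubr01}. Several ingredients of the proof are borrowed. The use of the maximum principle in the Stokes problem is from \cite{CD99}, and the use of Hardy's inequality for inertia is from \cite{CNO16}. Boggio's Green function \cite{Bog05} was applied to convection in \cite{CM25}. Test functions that follow streamlines are classical for cellular flows \cite{FP94}. The new step is to build such a test function for an arbitrary flow, and to show that its cost does not grow with the number of scales present.

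We begin with the equations and the exact balances. In units of the cell height and of the thermal diffusivity,
\begin{eqnarray}
\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}&=&-\nabla p+Pr\,\Delta{\bf u}+RaPr\,\theta\,{\bf e}_z,\qquad \nabla\cdot{\bf u}=0,\nonumber\\
\partial_t\theta+{\bf u}\cdot\nabla\theta&=&\Delta\theta .
\label{bous}
\end{eqnarray}
The fields have period $\Gamma$ in $x$. The velocity ${\bf u}=(u,w)$ vanishes at $z=0$ and $z=1$, where $\theta=1$ and $\theta=0$ respectively. The maximum principle gives $0\le\theta\le1$ for steady solutions. For unsteady ones, we assume this initially, and it then persists.

Brackets denote horizontal averages and a bar denotes the time average. Two-dimensional solutions are smooth, with derivatives bounded uniformly at large times \cite{Tem97}. We may therefore take the time average along any sequence of averaging times on which all the averages used below converge. We set
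\[
{\bf U}=\overline{\bf u},\qquad \Theta=\overline\theta,\qquad {\bf F}=\overline{({\bf u}-{\bf U})(\theta-\Theta)},\qquad Nu=-\langle\partial_z\Theta\rangle|_{z=0}.
\]
Multiplying (\ref{bous}) by ${\bf u}$ and by $\theta$ gives the usual relations
\begin{equation}
\int_0^1\langle\overline{|\nabla{\bf u}|^2}\rangle\,dz=Ra\,(Nu-1),\qquad
\int_0^1\langle\overline{|\nabla\theta|^2}\rangle\,dz=Nu ,
\label{exacts}
\end{equation}
with $Nu-1=\int_0^1\langle\overline{w\theta}\rangle dz$. By Poincar\'e's inequality, the last integral is at most $[Ra(Nu-1)]^{1/2}$, so that $Nu\le1+Ra$. The mean fields obey
\begin{equation}
-\Delta{\bf U}+\nabla P=Ra\,\Theta\,{\bf e}_z+{\bf f},\qquad
{\bf U}\cdot\nabla\Theta+\nabla\cdot{\bf F}=\Delta\Theta ,
\label{mean}
\end{equation}
where ${\bf f}=-\overline{{\bf u}\cdot\nabla{\bf u}}/Pr$. At infinite Prandtl number, ${\bf f}=0$. Hardy's inequality $\int|{\bf u}|^2z^{-2}dz\le4\int|\partial_z{\bf u}|^2dz$ and (\ref{exacts}) give $\int_0^1\langle|{\bf f}|\rangle z^{-1}dz\le2RaNu/Pr$. Finally, we define
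\begin{equation}
d_0=\left[20+Ra^{1/3}+(RaNu/Pr)^{1/3}\right]^{-1},\qquad
F=\max_{0\le z\le2d_0}\langle|{\bf F}|^2\rangle^{1/2}.
\label{defF}
\end{equation}
For a steady solution, $F=0$.

It is convenient to work in boundary layer units. We pick $d\in[d_0/2,d_0]$ with $\Gamma/d$ rational and measure lengths in units of $d$. We multiply ${\bf U}$ and ${\bf F}$ by $d$, and ${\bf f}$ by $d^3$. The layer now has height $H=1/d\ge20$. Equations (\ref{mean}) keep their form, with $Ra$ replaced by $\epsilon=Ra\,d^3\le1$, and the mean wall flux becomes $J=Nu\,d$. We write ${\bf U}=(\partial_z\psi,-\partial_x\psi)$, with $\psi=\partial_z\psi=0$ at $z=0$. Since $d^6RaNu\le d^6Ra(1+Ra)\le1$, the previous estimates become
\begin{equation}
\int_0^H\langle|{\bf f}|\rangle\frac{dz}{z}\le2,\qquad
\int_0^H\langle|\nabla\Theta|^2\rangle\,dz\le J,\qquad
\frac1H\int_0^H\langle|\nabla^2\psi|^2\rangle\,dz\le H^2,
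\label{data}
\end{equation}
where $\nabla^2\psi$ is the matrix of second derivatives. Our aim is to prove $J\le C(1+dF)$. We work on an interval $0\le x\le L$, where $L$ is an integer and a multiple of the period. Such an $L$ can be taken as large as we please.

We first describe the flow in the strip $0\le z\le2$. Let $X=(x,z)$ be a point of this strip and $X'=(x',z')$ a source point. Put $r^2=(x-x')^2+(z-z')^2$ and $\bar r^2=r^2+4zz'$. The Green function of $\Delta^2$ in the half plane with a clamped edge is
\begin{equation}
G=\frac1{16\pi}\left[r^2\ln\frac{r^2}{\bar r^2}+4zz'\right]=z^2z'^2g,\qquad
g=\frac1\pi\int_0^1\frac{s\,ds}{r^2+4szz'} .
\label{green}
\end{equation}
The first form shows that $\Delta'^2G=\delta_X$, and the second that $G=\partial_{z'}G=0$ at $z'=0$. Let $R^2=(x-x')^2+z'^2$. When $R\ge4$, the denominator in $g$ is a quadratic polynomial bounded below by $R^2/4$. Differentiating the second form, and then the first form with $r\le\bar r$, we get
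\begin{eqnarray}
&&|\partial^ng|\le C_nR^{-2-n}\quad\hbox{for }R\ge4,\label{far}\\
&&|\partial G|\le C,\quad|\partial^2G|\le C(1+|\ln r|),\quad|\partial^3G|\le C/r\quad\hbox{for }r\le9 .\label{near}
\end{eqnarray}
Here $\partial^n$ is any derivative of order $n$ in $x$, $z$, $x'$, $z'$.

Let $\kappa(z')$ be a smooth cutoff, equal to 1 below $H/2$ and to 0 above $3H/4$, with $|\kappa'|\le C/H$ and $|\kappa''|\le C/H^2$. We have $\psi(X)=\int\Delta(\kappa\psi)\,\Delta'G\,dX'$. The curl of the first equation (\ref{mean}) is $\Delta^2\psi=\partial_x(\epsilon\Theta+f_2)-\partial_zf_1$. We test it against $\kappa G$ and subtract the result from the formula for $\psi(X)$. This gives $\psi=\psi^a+\psi^b$, with
\begin{equation}
\psi^a=\epsilon\int\kappa\,\Theta\,\partial_xG\,dX',\qquad
\psi^b=\sum_{i=1}^4\int K_i\,h_i\,dX',
\label{split}
\end{equation}
and
\[
\begin{array}{ll}
K_1=\partial_{x'}G, & h_1=-\kappa f_2,\\
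K_2=\partial_{z'}G, & h_2=\kappa f_1-2\kappa'\Delta\psi,\\
K_3=G/z', & h_3=z'(\kappa'f_1-\kappa''\Delta\psi),\\
K_4=z'\Delta'G,\qquad & h_4=(2\kappa'\partial_z\psi+\kappa''\psi)/z'.
\end{array}
\]
The integrals run over all real $x'$ and over $0<z'<H$. They converge because the kernels decay at least like $|x'|^{-2}$.

By (\ref{data}) and Poincar\'e's inequality, the root mean squares of $\nabla^2\psi$, $\partial_z\psi$ and $\psi$ are at most $H$, $H^2$ and $H^3$. The terms of the $h_i$ that contain $\psi$ are therefore of order one in the mean, and they are supported in $z'\ge H/2$. With $h=\sum_i|h_i|$, we obtain
\begin{equation}
\int_0^H\langle h\rangle\frac{dz'}{z'}\le C .
\label{hbound}
\end{equation}
Moreover, (\ref{far}) shows that for $R\ge4$
\begin{equation}
K_i=z^2\hat K_i,\qquad|\partial_X^n\hat K_i|\le C_nz'R^{-2-n}.
\label{kfar}
\end{equation}
The kernels $K_3$ and $K_4$ only act on sources with $z'\ge10$, which always lie in this range.

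Three properties of the flow follow. The first concerns buoyancy. From (\ref{far}) and (\ref{near}), we have $|\partial_xG|\le C/r$ and $|\partial_x^3G|\le C/r^3$ for all source points. Consider a horizontal segment $I$ of the strip, of any length $|I|$. Since $|\epsilon\kappa\Theta|\le1$, the sources within a distance $|I|$ of its midpoint contribute at most $C|I|$ to $\psi^a$ on $I$. The other sources contribute a function whose second $x$-derivative is at most $C/|I|$ on $I$. Hence
\begin{equation}
\hbox{on $I$, $\psi^a$ differs from an affine function of $x$ by at most $C|I|$.}
\label{zyg}
\end{equation}
In other words, $\psi^a$ is in the Zygmund class \cite{Zyg45}. Its slope need not be of order one, because every octave of scales between 1 and $H$ can add to it. This is how a logarithm enters any estimate based on the size of the vertical velocity.

The second property concerns inertia. By (\ref{kfar}), the part $R\ge4$ of $\int|\partial_xK_i|\,dx$ is at most $C\int z'R^{-3}dx=2C/z'$. The part $R<4$ is present only for $z'<4$, and it is bounded by (\ref{near}). With (\ref{hbound}), we get
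\begin{equation}
\langle|\partial_x\psi^b|\rangle\le C\qquad\hbox{for }0\le z\le2 .
\label{bv}
\end{equation}

The third property is that $\psi$ is nearly a polynomial on each cell $Q_k=[k,k+1]\times[0,2]$, with $k$ an integer. Let $R_k$ be the distance from $X'$ to the point $(k,0)$.

For the sources with $R_k\ge6$, we use Taylor's formula about $X=(k,0)$. In $\psi^a$, we expand $z'^2\partial_xg$ to first order. The remainder and its first two derivatives are bounded by $CR_k^{-3}$, which is integrable. In $\psi^b$, we expand $\hat K_i$ to order zero. The remainder and its first two derivatives are bounded by $Cz'R_k^{-3}$. The sources with $R_k<6$ are put entirely in the remainder and estimated by (\ref{near}), in which $\ln r$ and $1/r$ are integrable. We find on $Q_k$
\begin{eqnarray}
&&\psi=z^2\left[\alpha_k+\beta_kz+\gamma_k(x-k)\right]+\rho_k,\nonumber\\
&&\max_{Q_k}|\rho_k|+\int_{Q_k}\left(|\nabla\rho_k|+|\nabla^2\rho_k|\right)\le m_k,
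\label{poly}
\end{eqnarray}
where
\[
m_k=C+C\int_{R_k<6}h\,dX'+C\int_{R_k\ge6}z'R_k^{-3}h\,dX' .
\]
The sum over all integers $k$ of the weight multiplying $h$ is at most $C/z'$. Periodicity and (\ref{hbound}) then give
\begin{equation}
\sum_{k=0}^{L-1}m_k\le CL .
\label{msum}
\end{equation}

We now record the flow by means of the curve
\begin{equation}
{\bf v}(x)=\left(\psi(x,1),\ \psi(x,2),\ 1\right)
\label{defv}
\end{equation}
in three-dimensional space. Let $A_k$ be the maximum of $|{\bf v}|$ on $[k,k+1]$. The values of $\psi$ at $(k,1)$, $(k,2)$ and $(k+1,1)$ determine the three coefficients in (\ref{poly}), up to errors bounded by $Cm_k$. Therefore
\begin{equation}
\int_{Q_k}\left(|\nabla\psi|+|\nabla^2\psi|\right)\le C(A_k+m_k).
\label{local}
\end{equation}
The maximum of $|{\bf v}|$ is finite and does not depend on $L$. From now on we take $L\ge\max|{\bf v}|$.

The central estimate comes next. Although the length of the curve ${\bf v}$ may contain a logarithm, its length measured with a ruler proportional to $|{\bf v}|$ does not. Set $x_0=0$. Given $x_n$, put ${\bf v}_n={\bf v}(x_n)$ and $a_n=|{\bf v}_n|\ge1$, and let $x_{n+1}$ be the first point beyond $x_n$ at which $|{\bf v}-{\bf v}_n|=a_n/10$. By uniform continuity, only finitely many such points $x_0,\dots,x_N$ lie in $[0,L]$. We claim that
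\begin{equation}
\sum_{n=0}^Na_n\le CL .
\label{key}
\end{equation}
To see this, write ${\bf v}_{n+1}-{\bf v}_n=a_n{\bf e}_n/10$, where ${\bf e}_n$ is a unit vector. For $1\le n\le N-1$, we have the identity
\begin{equation}
\frac{a_{n-1}}{10}={\bf v}_n\cdot{\bf e}_n-{\bf v}_{n-1}\cdot{\bf e}_{n-1}-{\bf v}_n\cdot({\bf e}_n-{\bf e}_{n-1}).
\label{tele}
\end{equation}
The first two terms on the right telescope, and the last one measures the bending of the curve. Comparing length with bending is in the spirit of \cite{Jon90}.

Let ${\bf v}^b=(\psi^b(x,1),\psi^b(x,2),0)$. By (\ref{zyg}), on $[x_{n-1},x_{n+1}]$ the curve ${\bf v}$ is within
\[
\eta_n=C(x_{n+1}-x_{n-1})+\int_{x_{n-1}}^{x_{n+1}}|\partial_x{\bf v}^b|\,dx
\]
of an affine function. Let ${\bf e}$ be the direction of the slope of that function, or any unit vector if the slope is zero. Each of the two steps ${\bf v}_n-{\bf v}_{n-1}$ and ${\bf v}_{n+1}-{\bf v}_n$ then differs by at most $2\eta_n$ from a non-negative multiple of ${\bf e}$. For any ${\bf p}\ne0$ and $\lambda\ge0$, one has $|\,{\bf p}/|{\bf p}|-{\bf e}\,|\le2|{\bf p}-\lambda{\bf e}|/|{\bf p}|$. It follows that
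\[
|{\bf e}_n-{\bf e}|\le40\,\eta_n/a_n,\qquad|{\bf e}_{n-1}-{\bf e}|\le40\,\eta_n/a_{n-1}.
\]
Since $a_n\le1.1\,a_{n-1}$, the last term of (\ref{tele}) is at most $84\,\eta_n$ in modulus.

The intervals $[x_{n-1},x_{n+1}]$ cover $[0,L]$ at most twice, so (\ref{bv}) gives $\sum\eta_n\le CL$. The telescoping terms add up to at most $2\max|{\bf v}|\le2L$. The terms $a_{N-1}$ and $a_N$, which are absent from the sum of (\ref{tele}), are each at most $L$. This proves (\ref{key}).

With (\ref{key}) in hand, we can construct a test function that follows the streamlines almost everywhere. Call a cell $Q_k$ marked if $[k,k+1]$ contains one of the $x_n$, and mark also the last cell $Q_{L-1}$. The other cells form maximal blocks of consecutive cells. Each block lies between $x_n$ and $x_{n+1}$ for some $n$, or between $x_N$ and $L$, and each $n$ has at most one block. On that block, $|{\bf v}-{\bf v}_n|\le a_n/10$.

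Suppose that $a_n\ge2$. One of the first two components of ${\bf v}_n$ then has modulus at least $(3/8)^{1/2}a_n>0.6\,a_n$. Hence there are a height $z_n\in\{1,2\}$ and a sign $s_n=\pm1$ such that $s_n\psi(x,z_n)\ge a_n/2$ along the whole block. On the block, we define
\begin{equation}
\zeta_n=\chi(s_n\psi/a_n)\quad\hbox{for }z\le z_n,\qquad\zeta_n=0\quad\hbox{for }z\ge z_n,
\label{barrier}
\end{equation}
where $\chi(t)$ equals 1 for $t\le0$, $1-2t$ for $0\le t\le1/2$, and 0 for $t\ge1/2$. This function is Lipschitz, equals 1 on the plate, and satisfies ${\bf U}\cdot\nabla\zeta_n=0$ almost everywhere.

Let $\phi_n(x)$ vanish outside the block, rise linearly to 1 over a distance $1/2$ from each of its ends, and equal 1 in between. If $a_n<2$, or if $n$ has no block, we put $\phi_n=0$. With $\zeta_*(z)=\max(1-z,0)$, the test function is
\begin{equation}
\zeta=\zeta_*+\sum_n\phi_n\,(\zeta_n-\zeta_*).
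\label{test}
\end{equation}
It is Lipschitz and has period $L$. It takes values in $[0,1]$, equals 1 at $z=0$, and vanishes for $z\ge2$.

Two integrals of $\zeta$ are needed. The first is its Dirichlet integral. Wherever $\nabla\zeta_n$ is not zero, it equals $-2s_n\nabla\psi/a_n$. We may thus integrate by parts:
\[
\int\phi_n^2|\nabla\zeta_n|^2=-\frac{2s_n}{a_n}\int\phi_n^2\,\nabla\psi\cdot\nabla\zeta_n
=\frac{2s_n}{a_n}\int\zeta_n\,\nabla\cdot(\phi_n^2\nabla\psi).
\]
There is no boundary term, because $\partial_z\psi=0$ on the plate, $\zeta_n=0$ at $z=z_n$, and $\phi_n=0$ at the ends of the block. On the block, $A_k\le1.1\,a_n$. By (\ref{local}), the last expression is therefore at most $C\sum(1+m_k)$, where the sum runs over the cells of the block. All the other terms in $\nabla\zeta$ are bounded pointwise by a constant. Using (\ref{msum}), we obtain
\begin{equation}
\int|\nabla\zeta|^2\le CL .
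\label{dirichlet}
\end{equation}

The second integral measures the failure of $\zeta$ to follow the streamlines. Since ${\bf U}\cdot\nabla\zeta_n=0$,
\[
{\bf U}\cdot\nabla\zeta=-\Big(1-\sum_n\phi_n\Big)\partial_x\psi\,\partial_z\zeta_*
+\sum_n(\zeta_n-\zeta_*)\,\partial_z\psi\,\partial_x\phi_n .
\]
This is bounded by $3|\nabla\psi|$, and it vanishes except on three kinds of cells. The first are the cells of the blocks with $a_n<2$, where $A_k\le2.2$. The second are the end cells of the other blocks, where $A_k\le1.1\,a_n$. The third are the marked cells.

In a cell containing some of the $x_n$, $A_k$ is at most $11/9$ times the largest of the corresponding $a_n$. Each $x_n$ belongs to at most two cells, and in the last cell $A_k\le L$. By (\ref{key}), the sum of $A_k$ over the three kinds of cells is at most $CL$. Then (\ref{local}) and (\ref{msum}) give
\begin{equation}
\int|{\bf U}\cdot\nabla\zeta|\le CL .
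\label{leak}
\end{equation}

We can now bound the heat flux. Multiplying the second equation (\ref{mean}) by $\zeta$ and integrating over $0\le x\le L$, $0\le z\le2$, we get
\begin{equation}
JL=\int\nabla\zeta\cdot\nabla\Theta-\int{\bf F}\cdot\nabla\zeta-\int\Theta\,{\bf U}\cdot\nabla\zeta .
\label{flux}
\end{equation}
We estimate the first two terms by the Cauchy-Schwarz inequality, with (\ref{data}), (\ref{defF}) and (\ref{dirichlet}). For the third, we use $0\le\Theta\le1$ and (\ref{leak}). This gives $J\le C(J^{1/2}+dF+1)$, and so $J\le C(1+dF)$. In the original units,
\[
Nu\le C\left[1+Ra^{1/3}+(RaNu/Pr)^{1/3}+F\right].
\]
By Young's inequality, $C(RaNu/Pr)^{1/3}\le Nu/2+C'(Ra/Pr)^{1/2}$. This proves (\ref{general}). Setting $F=0$ proves (\ref{main}).

Three regimes can be read from (\ref{main}) at large Rayleigh number. For $Pr\ge Ra^{1/3}$, we obtain
\begin{equation}
Nu\le CRa^{1/3}.
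\label{malkus}
\end{equation}
This is the law of Malkus, with no correction. It establishes the conjectured bound of \cite{WGD22} for all two-dimensional steady states in this range of Prandtl numbers, including multiscale and asymmetric ones. The computations that suggested the conjecture were made at $Pr=1$, and that case remains open.

For $1\le Pr\le Ra^{1/3}$, we obtain $Nu\le C(Ra/Pr)^{1/2}$. These are the powers of $Ra$ and $Pr$ proposed for the large Prandtl number part of the ultimate regime in \cite{SL24}. For $Pr\le1$, the bound $Ra^{1/2}$ of \cite{How63,DC96} remains the better one.

The same conclusions hold for unsteady two-dimensional flows dominated by their mean, in the precise sense that $F\le Nu/2C$, where $C$ is the constant of (\ref{general}). Conversely, suppose that along a family of two-dimensional solutions the ratio of $Nu$ to $1+Ra^{1/3}+(Ra/Pr)^{1/2}$ diverges, however slowly. Then $F\ge Nu/2C$ eventually. A logarithmic enhancement of the heat flux can thus come only from fluctuations. This gives a rigorous content to the distinction between mean flow and fluctuation regimes drawn in \cite{Dubr01}.

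Table \ref{table1} compares these results with the earlier bounds. The logarithms disappear because a steady planar flow transports heat along the level lines of $\psi$. However many scales contribute to the vertical velocity, the test function has to leave these lines only where $\psi$ changes by a fixed fraction of itself, and (\ref{key}) bounds the total cost of doing so. In three dimensions there is no stream function, and in a strongly fluctuating flow the streamlines are not barriers. Whether (\ref{main}) holds in these two situations is not decided here.

\begin{table}[h]
\begin{tabular}{c|c|c}\hline
Prandtl range & Earlier bounds \cite{How63,DC96,CNO16} & This work\\ \hline
$Pr\ge(Ra\ln Ra)^{1/3}$ & $(Ra\ln Ra)^{1/3}$ & $Ra^{1/3}$\\
$Ra^{1/3}\le Pr\le(Ra\ln Ra)^{1/3}$ & $(Ra\ln Ra/Pr)^{1/2}$ & $Ra^{1/3}$\\
$\ln Ra\le Pr\le Ra^{1/3}$ & $(Ra\ln Ra/Pr)^{1/2}$ & $(Ra/Pr)^{1/2}$\\
$1\le Pr\le\ln Ra$ & $Ra^{1/2}$ & $(Ra/Pr)^{1/2}$\\
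$Pr\le1$ & $Ra^{1/2}$ & no gain\\ \hline
\end{tabular}
\caption{Upper bounds on $Nu$ at finite Prandtl number and large Rayleigh number, up to constants. The earlier bounds hold for all solutions, in two or three dimensions. The last column holds for two-dimensional solutions that are steady or have $F\le Nu/2C$.}
\label{table1}
\end{table}

\begin{thebibliography}{99}

\bibitem{Malk54}
W.V.R. Malkus, {\sl Proc. Roy. Soc. London A} {\bf 225}, 196 (1954).

\bibitem{Krai62}
R.H. Kraichnan, {\sl Phys. Fluids} {\bf 5}, 1374 (1962).

\bibitem{Dubr01}
B. Dubrulle, Logarithmic corrections to scaling in turbulent thermal convection, arXiv:nlin/0101011 (2001).

\bibitem{GL11}
S. Grossmann and D. Lohse, {\sl Phys. Fluids} {\bf 23}, 045108 (2011).

\bibitem{SL24}
O. Shishkina and D. Lohse, {\sl Phys. Rev. Lett.} {\bf 133}, 144001 (2024); arXiv:2407.16573.

\bibitem{How63}
L.N. Howard, {\sl J. Fluid Mech.} {\bf 17}, 405 (1963).

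\bibitem{DC96}
C.R. Doering and P. Constantin, {\sl Phys. Rev. E} {\bf 53}, 5957 (1996).

\bibitem{CD99}
P. Constantin and C.R. Doering, {\sl J. Stat. Phys.} {\bf 94}, 159 (1999).

\bibitem{DOR06}
C.R. Doering, F. Otto and M.G. Reznikoff, {\sl J. Fluid Mech.} {\bf 560}, 229 (2006).

\bibitem{OS11}
F. Otto and C. Seis, {\sl J. Math. Phys.} {\bf 52}, 083702 (2011).

\bibitem{CM25}
S. Chanillo and A. Malchiodi, {\sl Invent. Math.} (2025); arXiv:2001.01662.

\bibitem{CNO16}
A. Choffrut, C. Nobili and F. Otto, {\sl J. Differential Equations} {\bf 260}, 3860 (2016); arXiv:1412.4812.

\bibitem{WGD22}
B. Wen, D. Goluskin and C.R. Doering, {\sl J. Fluid Mech.} {\bf 933}, R4 (2022); arXiv:2008.08752.

\bibitem{DJLW26}
Z. Ding, X. Jin, H. Li and B. Wen, arXiv:2612.03184 (2026).

\bibitem{Bog05}
T. Boggio, {\sl Rend. Circ. Mat. Palermo} {\bf 20}, 97 (1905).

\bibitem{FP94}
A. Fannjiang and G. Papanicolaou, {\sl SIAM J. Appl. Math.} {\bf 54}, 333 (1994).

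\bibitem{Tem97}
R. Temam, {\sl Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. (Springer, New York, 1997).

\bibitem{Zyg45}
A. Zygmund, {\sl Duke Math. J.} {\bf 12}, 47 (1945).

\bibitem{Jon90}
P.W. Jones, {\sl Invent. Math.} {\bf 102}, 1 (1990).

\end{thebibliography}
\end{document}
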